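\documentclass[11pt]{article}
\usepackage[text={6.5in,9in},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfp}{\mathbf{p}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\title{The Exact Value of Sequential Offering under Customer Choices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A booking system that cannot observe preferences shows each customer at most $K$ sets of slots, one after another. We determine exactly what these $K$ sets are worth in the worst case. The system can always fill a fraction $1-1/\psi(K)$ of what it could fill with full knowledge of each arriving customer, where $\psi(K)$ is the expected number of uniform $[0,1]$ variables needed for their sum to exceed $K$. This is 63.2\% for one set, 78.6\% for two and 85.0\% for three, and it is tight for every $K$. We obtain the exact ratio more generally for choice-based network revenue management, with any random utility model, time-varying demand, arbitrary capacities and rewards in a given range. The same ratio is the exact threshold of efficient computation. A simple policy attains it as capacities grow, and needs no demand information when demand is stationary. Approximating the optimal $K$-set policy by any larger factor is NP-hard. In particular, for filling slots with one set under stationary demand, no efficient policy has a better guarantee than offering everything.
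\end{abstract}

\noindent{\bf keywords} appointment scheduling; customer choice; sequential offering; network revenue management; hardness of approximation

\section{Introduction}\label{sec:intro}

A customer who can attend several appointment slots picks the one she likes, which is often not the one the provider would like her to take. If she takes a scarce slot, a later customer may be turned away while other slots stay empty. The provider can hide the scarce slot, but then loses the customers who accept nothing else. A way out is to offer slots in stages, starting with those that are least in demand. Customers tolerate only a few screens or a few questions, so the designer of a booking system needs to know how much a few stages can achieve.

\citet{LVZ} introduced a model of this problem and studied its two extremes. With a single offer set, they showed that offering all available slots fills at least half as many slots as the optimal policy, and they derived an asymptotically optimal policy from a linear program of exponential size. With an unlimited number of sets, they showed that the scheduler does as well as one who observes each customer's type. They estimated the gap between the two extremes numerically, finding gains of up to 18\%, and left a limited number of sets for future work.

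Three questions remain. How large can the value of sequential offering be? How much of it is captured by $K$ sets? And how close to optimal can a policy be if it must be computed efficiently? We show that one number answers all three. It depends only on $K$ and on the ratio $R$ between the largest and smallest rewards, and we denote it by $\rho(K,R)$. When the objective is the number of slots filled,
\begin{equation}\label{eq:headline}
\rho(K,1)=1-\frac1{\psi(K)},\qquad
\psi(K)=\sum_{k=0}^{K-1}\frac{(-1)^k(K-k)^k}{k!}\,e^{K-k}=2K+\frac23+o(1).
\end{equation}
Our contributions are as follows.
\begin{itemize}
\item \emph{The value of $K$ sets.} In every instance, $K$ sets earn at least $\rho(K,R)$ times the full-information optimum (Theorem~\ref{thm:value}). This allows any random utility model, time-varying demand, rolling horizons, bookings that use several resources, and capacities as small as one. The ratio is tight already with the demand and choice model of \citet{LVZ}.
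\item \emph{Efficient policies.} A polynomial-time policy attains $\rho(K,R)$ as capacities grow. With stationary demand, a version of it uses neither arrival probabilities nor a choice model (Theorem~\ref{thm:efficient}). With one set, stationary demand and a separate capacity for each slot type, a fixed calendar attains $\rho(1,R)$ at all capacities (Theorem~\ref{thm:calendar}).
\item \emph{Matching hardness.} It is NP-hard to distinguish instances in which one set earns almost the whole value of the template from instances in which $K$ sets earn little more than a fraction $\rho(K,R)$ of it (Theorem~\ref{thm:hard}). So our guarantees cannot be improved, even against the weaker benchmark of the optimal $K$-set policy.
\item \emph{Impatient customers.} If customers leave after a random number of sets, the value of information and the computational threshold still coincide (Theorem~\ref{thm:renege}).
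\end{itemize}

The reason for these results is that the booking problem is equivalent, in the worst case, to a one-dimensional game in which a seller quotes $K$ descending prices to a buyer of unknown value. We solve this game. We then turn the seller's strategy into a booking policy and the adversary's strategy into hard booking instances.

Section~\ref{sec:lit} discusses related work and Section~\ref{sec:model} sets up the model. Section~\ref{sec:nonseq} treats one offer set and Section~\ref{sec:seq} treats $K$ sets. Section~\ref{sec:num} evaluates the ratio, and Section~\ref{sec:concl} concludes. The proofs are in the Appendix.

\subsection{Literature Review}\label{sec:lit}

The closest work is \citet{LVZ}. \citet{BKX} study the benefit of observing customer types when products have equal prices and limited inventories. In choice-based network revenue management, the usual methods repeatedly solve a static assortment problem; see \citet{LvR}, \citet{GNR} and \citet{MRST}. That problem is NP-hard for mixtures of logit models \citep{BMV} and has no constant-factor approximation under general ranking preferences unless P${}={}$NP \citep{AFLS}. Our policies never solve it.

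A second stream studies a single customer without capacity constraints. \citet{BJ} show that revenue-ordered assortments earn a fraction $1/(1+\ln R)$ of the optimum. \citet{ET} bound the value of personalization. \citet{GB} compare with a clairvoyant firm, and observe that unlimited sequential offers can match it. \citet{LMT} optimize offers in several stages under the logit model. Our offer sets are threshold sets, as revenue-ordered assortments are. The question is different, however: with equal rewards the single-customer problem is trivial, and all of the loss in \eqref{eq:headline} is caused by capacity.

With full information and equal rewards, the model of \citet{LVZ} is online stochastic matching. For that problem \citet{DFM} recently determined the optimal ratio against the hindsight optimum under Poisson arrivals, and \citet{TY} ruled out an approximation scheme for the optimal policy. Those papers assume that the current customer is observed, whereas we measure the cost of not observing her. We know of no earlier tight bound on the value of $K$ offer sets under capacity constraints, or of an earlier exact approximation threshold for this problem.

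We use several existing ideas. For $K=R=1$ our pricing game is the minimax regret problem of \citet{BS}. The case $R=1$ of Theorem~\ref{thm:calendar} is the known $1-1/e$ guarantee for greedy matching under independent, identically distributed arrivals; see \citet{GM}. The equation that defines $\rho(1,R)$ also arises in \citet{MSL}, for observed customers in adversarial order and a continuum of prices. The binomial potential in Theorem~\ref{thm:efficient} follows \citet{DSA}. Our reduction starts from the symmetric coloring game that \citet{FHKS} used for the domatic number.

\section{Capacity and Demand Model}\label{sec:model}

There are $N$ periods, indexed backwards by $n=N,\dots,1$. Resource $\ell$ has integer capacity $b_\ell\ge1$. Each of $J$ slot types has a reward $r_j\in[1,R]$ and uses one unit of each resource in a nonempty set $A_j$, with incidence vector $\bfa_j$. Let $b_{\min}=\min_\ell b_\ell$ and $d=\max_j|A_j|$. When the remaining capacity is $\bfm$, the available slot types are $\bar S(\bfm)=\{j:\bfa_j\le\bfm\}$.

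The customer in period $n$ has type $i$ with probability $\lambda_{in}$, independently across periods. Type $i$ has a set $\Omega_i$ of acceptable slot types; an empty set represents no arrival. Without observing the type, the scheduler presents disjoint sets $S_1,\dots,S_K\subseteq\bar S(\bfm)$ in order, some of which may be empty. The customer stops at the first $S_k$ that meets $\Omega_i$ and books an element of $S_k\cap\Omega_i$. The distribution of that element may depend on $i$ and $S_k$ in any way. If no set meets $\Omega_i$, she leaves.

Every random utility model fits this description: a type is a ranking, and $\Omega_i$ contains the slots ranked above leaving. Rolling horizons fit as well, since the acceptable days may change with $n$. We call capacity \emph{dedicated} if $A_j=\{j\}$ for all $j$, and demand \emph{stationary} if $\lambda_{in}=\lambda_i$. An instance is \emph{basic} if it has both properties and customers choose uniformly from $S_k\cap\Omega_i$. The basic instances with $R=1$ form the model of \citet{LVZ}.

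\paragraph{Benchmarks.} Let $V^K$ be the optimal expected reward with $K$ sets. Let $V^f=V^f_N(\bfb)$ be the optimal expected reward of a scheduler who observes each type on arrival. Then $V^f_0=0$ and
\begin{equation}\label{eq:bellman}
V^f_n(\bfm)=V^f_{n-1}(\bfm)+\sum_i\lambda_{in}\max_{j\in\Omega_i\cap\bar S(\bfm)}
\bigl(r_j-V^f_{n-1}(\bfm)+V^f_{n-1}(\bfm-\bfa_j)\bigr)^+,
\end{equation}
where an empty maximum is zero. Let $Z$ be the value of the following linear program, with variables $x_{ijn}\ge0$ for $j\in\Omega_i$:
\begin{equation}\label{eq:lp}
Z=\max\Bigl\{\sum_{i,j,n}r_jx_{ijn}:\ \sum_{j}x_{ijn}\le\lambda_{in}\ \ \forall i,n;\quad
\sum_{i,n}\sum_{j:\,\ell\in A_j}x_{ijn}\le b_\ell\ \ \forall\ell\Bigr\}.
\end{equation}
The booking probabilities of any policy, even one that knows all future customers, are feasible in \eqref{eq:lp}. Hence $V^1\le V^2\le\dots\le V^f\le Z$. A policy is \emph{efficient} if it computes its offers, possibly at random, in time polynomial in $N$ and the size of the instance. Customer types are listed explicitly.

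\paragraph{The ratio.} For $\rho\in(0,1)$ define the increasing function
\[
q_\rho(u)=u-(1-\rho)\max\{1,u\}.
\]
The \emph{ladder function} $P$ is defined by $P(x)=0$ for $x<0$ and
\begin{equation}\label{eq:ladder}
q_\rho(P(x))=\int_{x-1}^xP(y)\,dy\qquad\text{for }x\ge0.
\end{equation}

\begin{lemma}\label{lem:ratio}
Equation \eqref{eq:ladder} has a unique solution that is continuous on $[0,\infty)$. There it is strictly increasing and locally Lipschitz, with $P(0)=1-\rho$. For each $K\ge1$ and $R\ge1$, exactly one $\rho\in(0,1)$ gives $P(K)=R$. This number $\rho(K,R)$ has the following properties:\\
(i) $\rho(K,1)$ is given by \eqref{eq:headline};\\
(ii) $\rho(1,R)$ is the root of $\rho\ln R-\ln(1-\rho)=1$;\\
(iii) $1-\rho(K,R)\le(1+\ln R)/(K+1)$.
\end{lemma}

Unless stated otherwise, $\rho$ means $\rho(K,R)$, and $q=q_\rho$ and $P$ are the corresponding functions.

\section{Non-sequential Offering}\label{sec:nonseq}

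In this section $K=1$. With $t_0=-\ln(1-\rho)$, the ladder function is $P(t)=e^{t-t_0}$ on $[0,t_0]$ and $P(t)=e^{(t-t_0)/\rho}$ on $[t_0,1]$.

\subsection{A Calendar Policy}

For the $k$th customer, the \emph{calendar policy} draws $t$ uniformly from $[(k-1)/N,k/N]$ and offers every available slot type with $r_j\ge P(t)$. It therefore offers everything during the first fraction $t_0$ of the horizon, and then raises the minimum reward exponentially from $1$ to $R$. When $R=1$ it is the offering-all policy.

\begin{theorem}\label{thm:calendar}
With dedicated capacity and stationary demand, the calendar policy earns at least $\rho(1,R)\,Z$, for all capacities, horizons and choice rules.
\end{theorem}

The policy uses no information about demand. Early sales of cheap slots are worth little if those slots would have sold later anyway, but in that case their capacity is not wasted. The calendar balances this effect against the loss from customers who choose a cheap slot over an expensive one.

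\subsection{Optimality of the Offering-all Guarantee}

One might expect to improve on so simple a policy by using the arrival probabilities. Theorem~\ref{thm:hard} below shows that in the worst case one cannot. For the fill rate it gives the following.

\begin{corollary}\label{cor:all}
On basic instances with $R=1$, the offering-all policy fills at least $(1-1/e)V^f$ slots in expectation, and $\inf V^1/V^f=1-1/e$. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no efficient policy guarantees $(1-1/e+\varepsilon)V^1$ for a fixed $\varepsilon>0$, however large the capacities are.
\end{corollary}

So the factor of 2 in \citet{LVZ} can be replaced by $e/(e-1)$, and no efficient policy does better. Under the same assumption, their asymptotically optimal policy has no efficient substitute when the number of slot types is large.

\section{Sequential Offering}\label{sec:seq}

We now allow any $K$. We first solve the pricing game, then use it to construct policies, and finally show that those policies cannot be improved.

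\subsection{A Pricing Game}

Suppose each available slot type has a \emph{score} $u_j$. A \emph{list} of cutoffs $\bfp=(p_1,\dots,p_K)\in[0,\infty]^K$ defines an offer: $S_k$ consists of the slot types with $u_j\ge p_k$ that have not been shown yet. Let $g(\bfp,u)$ be the first entry of $\bfp$ that is at most $u$, or zero if there is none. If the highest score acceptable to a customer is $u$, then she books a score of at least $g(\bfp,u)$, whatever her choice rule. Here no booking counts as score zero.

The \emph{ladder} is the random list
\[
p_k=P(K-k+\xi),\qquad k=1,\dots,K,
\]
where $\xi$ is a single uniform variable on $[0,1]$.

\begin{lemma}\label{lem:game}
(i) The ladder satisfies $\E\,g(\bfp,u)=q(u)^+$ for all $u\le R$.\\
(ii) Let $R$ be rational and $\delta>0$. There are rationals $0<u_1<\dots<u_H\le R$ and positive rational probabilities $\mu_1,\dots,\mu_H$ such that every list $\bfp$ satisfies
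\begin{equation}\label{eq:adversary}
\sum_h\mu_h\,g(\bfp,u_h)\le\sum_h\mu_h\,q(u_h)+\delta .
\end{equation}
\end{lemma}

\subsection{The Value of $K$ Offer Sets}

We obtain scores from any function that underestimates the full-information value in the following sense. For functions $F_0,\dots,F_N$ of the remaining capacity, write $\Delta^j_n(\bfm)=F_n(\bfm)-F_n(\bfm-\bfa_j)$.

\begin{definition}
$F$ is a \emph{lower value function} if $F_0=0$, each $F_n$ is nondecreasing in $\bfm$, and
\begin{equation}\label{eq:sub}
F_n(\bfm)\le F_{n-1}(\bfm)+\sum_i\lambda_{in}\max_{j\in\Omega_i\cap\bar S(\bfm)}\bigl(r_j-\Delta^j_{n-1}(\bfm)\bigr)^+
\quad\text{for all }n,\bfm.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:transfer}
Let $F$ be a lower value function. Let $\rho\in(0,1)$ be any number for which a random list $\bfp$ satisfies $\E\,g(\bfp,u)\ge q_\rho(u)$ for all $u\le R$. In each period, draw $\bfp$ afresh and use the scores
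\begin{equation}\label{eq:score}
u_j=r_j-\rho\,\Delta^j_{n-1}(\bfm).
\end{equation}
This policy earns at least $\rho F_N(\bfb)$.
\end{lemma}

The scores charge only a fraction $\rho$ of the opportunity cost, because the policy counts on recovering only that fraction of the value of any capacity it saves. The net gains $r_j-\Delta^j_{n-1}$ may span arbitrarily many orders of magnitude, and $K$ cutoffs cannot secure a constant fraction of all of them. After the discount, every slot with a positive net gain has a score in the fixed range $[1-\rho,R]$. Taking $F=V^f$ gives our first main result.

\begin{theorem}\label{thm:value}
In every instance, $V^K\ge\rho(K,R)\,V^f$.
\end{theorem}

\citet{LVZ} attain $V^f$ by offering the $J$ slot types one at a time. By Theorem~\ref{thm:value}, about $1/(2\varepsilon)$ sets suffice to come within a fraction $\varepsilon$ of that fill count, whatever $J$ is.

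\subsection{Efficient Sequential Offering Policies}

The function $V^f$ is hard to compute, so we replace it by one that compares capacity with a planned pace. Given numbers $\beta_{\ell n}\in[0,1]$, let $D_{\ell n}$ be a sum of independent Bernoulli variables with means $\beta_{\ell1},\dots,\beta_{\ell n}$. The \emph{paced ladder policy} uses the ladder with scores
\begin{equation}\label{eq:paced}
u_j=r_j-\rho R\sum_{\ell\in A_j}\Pr(D_{\ell,n-1}\ge m_\ell).
\end{equation}
Slots that are unlikely to run out at the planned pace are shown first.

\begin{theorem}\label{thm:efficient}
(i) Let $x$ solve \eqref{eq:lp} and set $\beta_{\ell n}=\sum_i\sum_{j:\,\ell\in A_j}x_{ijn}$. The paced ladder policy earns at least
\[
\rho(K,R)\Bigl(1-\frac{Rd}{2\sqrt{b_{\min}}}\Bigr)Z .
\]
(ii) Let demand be stationary and set $\beta_{\ell n}=\min\{1,b_\ell/N\}$. The policy then uses no information about customer types, and earns at least
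\[
\rho(K,R)\Bigl(Z-\frac R2\sum_\ell\sqrt{b_\ell}\Bigr).
\]
\end{theorem}

If the horizon and the capacities are scaled up together, $Z$ grows linearly and the error term in (ii) grows as a square root.

\begin{remark}\label{rem:round}
Exact real arithmetic is not needed. Rounding the ladder's cutoffs down to multiples of a small $\delta$ lowers $g$ by at most $\delta$, and $q_\rho-\delta\ge q_{\rho-\delta}$. So Lemma~\ref{lem:transfer} applies with $\rho-\delta$ to a finite table of lists, which depends only on $K$, $R$ and $\delta$.
\end{remark}

\subsection{Tightness and Computational Hardness}

For a basic instance let $T=\sum_jr_jb_j$ be the value of a fully booked template. Our second main result shows that all of the ratios above are best possible.

\begin{theorem}\label{thm:hard}
Fix $K$, a rational $R\ge1$, a number $0<\varepsilon<(1-\rho)/2$ and an integer $b_0$. There is a family of basic instances, with rewards in $[1,R]$, $b_{\min}\ge b_0$ and $N=O(J)$, that has the following properties.\\
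(i) Every instance has $V^f\ge(1-\varepsilon)T$.\\
(ii) Every instance has either
\[
V^1\ge(1-\varepsilon)T\qquad\text{or}\qquad V^K\le(\rho(K,R)+\varepsilon)T .
\]
Both cases occur, and it is NP-hard to tell which one holds.
\end{theorem}

\begin{corollary}\label{cor:exact}
Over all instances with rewards in $[1,R]$, and also over basic ones, $\inf V^K/V^f=\rho(K,R)$. On basic instances with arbitrarily large capacities, it is NP-hard to approximate $V^K$ within any constant factor greater than $\rho(K,R)$. No efficient policy guarantees such a fraction of $V^K$ unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{corollary}

The construction has one level of slots for each value $u_h$ in Lemma~\ref{lem:game}(ii). A customer accepts a few slots on her own level and geometrically more on each lower level. A set that is large enough to attract the customers of level $h$ then draws the customers of all higher levels down to level $h$ or below. Each offer set thus acts as a single price. The only way around this is to offer slots whose labels encode a solution of a hard coloring problem. The symmetry among the colors lets such a solution use all of the capacity evenly.

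\begin{remark}
Some condition on capacities is needed in Theorem~\ref{thm:efficient}. \citet{TY} show that with unit capacities and $R=1$ it is NP-hard to approximate $V^f$ within some constant factor. By Theorem~\ref{thm:value}, an efficient policy that earned $\rho(K,1)V^K$ at all capacities would earn $\rho(K,1)^2V^f$. For large $K$ this would imply $\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{remark}

\subsection{Applications to Customers Who Renege}

Suppose that each customer is willing to view at least $k$ sets with probability $\theta_k$, independently of everything else, where $1=\theta_1\ge\dots\ge\theta_K$. Let $g_\theta(\bfp,u)=\theta_kp_k$ for the first $k$ with $p_k\le u$, or zero if there is none. Let $\rho_\theta(R)$ be the supremum of those $\rho\in(0,1)$ for which some finitely supported random list satisfies $\E\,g_\theta(\bfp,u)\ge q_\rho(u)$ for all $u\le R$.

\begin{theorem}\label{thm:renege}
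With reneging, Theorems~\ref{thm:value} and~\ref{thm:hard} hold with $\rho_\theta(R)$ in place of $\rho(K,R)$. Theorem~\ref{thm:efficient} holds with any $\rho<\rho_\theta(R)$ and a corresponding random list in place of the ladder.
\end{theorem}

\section{Numerical Results}\label{sec:num}

Table~\ref{tab:values} evaluates \eqref{eq:headline}. Its last row is $1/\rho-1$, the supremum of the gain in fill count from replacing $K$ sets by unlimited sequential offering.

\begin{table}[ht]
\centering
\caption{Worst-case value of $K$ offer sets for the fill count.}\label{tab:values}
\smallskip
\begin{tabular}{lccccc}
\toprule
$K$ & 1 & 2 & 3 & 4 & 5\\
\midrule
$\psi(K)$ & 2.718 & 4.671 & 6.667 & 8.667 & 10.667\\
$\rho(K,1)$ & 0.632 & 0.786 & 0.850 & 0.885 & 0.906\\
Largest remaining gain & 58.2\% & 27.2\% & 17.6\% & 13.0\% & 10.3\%\\
\bottomrule
\end{tabular}
\end{table}

Sequential offering can raise the fill count by more than three times the 18\% observed by \citet{LVZ} on small instances. A second set removes about two fifths of the worst-case loss, and a third brings this to about three fifths. Unequal rewards make a single set more costly: $\rho(1,R)$ is $0.485$, $0.378$ and $0.287$ for $R=2$, $4$ and $10$.

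\section{Conclusion}\label{sec:concl}

The number $\rho(K,R)$ is both the worst-case fraction of the full-information reward that $K$ offer sets retain and, at large capacities, the best guarantee of any efficient policy. Under stationary demand it is reached asymptotically without estimating a choice model. In the worst case, an additional screen improves what a provider can guarantee, while better forecasts and more polynomial-time optimization do not.

These are worst-case statements, and choice models with special structure can allow much more. Our model also lets an offer set be of any size and, like that of \citet{LVZ}, excludes returning to an earlier set. The main question left open is the computational threshold at small capacities outside the setting of Theorem~\ref{thm:calendar}.

\newpage
\appendix
\section*{Proofs}

\section{Proof of the Results in Section~\ref{sec:model}}

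\subsection{Proof of Lemma~\ref{lem:ratio}}

The inverse $q_\rho^{-1}(z)=\max\{z+1-\rho,\,z/\rho\}$ is increasing and Lipschitz. So \eqref{eq:ladder} is a Volterra equation with a Lipschitz nonlinearity. Picard iteration from zero gives a unique continuous solution on $[0,\infty)$. It is locally Lipschitz and satisfies $P(x)\ge P(0)=1-\rho$ for $x\ge0$.

The right side of \eqref{eq:ladder} has derivative $P(x)-P(x-1)$ for $x\neq1$. This is positive on $[0,1)$. If $x_0\ge1$ were the first point with $P(x_0)\le P(x_0-1)$, then $P$ would be strictly increasing on $[0,x_0]$, a contradiction. Hence $P$ is strictly increasing.

For $z\ge0$, $q_\rho^{-1}(z)$ is strictly decreasing in $\rho$. Comparing Picard iterates shows that $P$ is nonincreasing in $\rho$, and one more use of \eqref{eq:ladder} makes this strict. By Gronwall's inequality, $P(K)$ is continuous in $\rho\in(0,1]$. It vanishes at $\rho=1$, while $P(K)\ge P(1)\ge(1-\rho)/\rho\to\infty$ as $\rho\to0$. So exactly one $\rho$ gives $P(K)=R$.

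(i) If $R=1$, then $P\le1$ on $[0,K]$. There $\psi=P/(1-\rho)$ satisfies $\psi(x)=1+\int_{x-1}^x\psi$, with $\psi=0$ on the negative axis. This is the renewal equation for the expected number of uniform variables needed to exceed $x$. Solving $\psi'(x)=\psi(x)-\psi(x-1)$ on successive unit intervals gives
\[
\psi(x)=\sum_{0\le k\le x}\frac{(-1)^k(x-k)^k}{k!}\,e^{x-k}.
\]
The expansion $2x+2/3+o(1)$ is the renewal theorem \citep[Chapter XI]{Feller}. The condition $P(K)=1$ reads $(1-\rho)\psi(K)=1$.

(ii) On $[0,1]$ we have $P'=P$ while $P<1$, and $P'=P/\rho$ afterwards. So $P$ reaches $1$ at $-\ln(1-\rho)$, and reaches $R$ after a further $\rho\ln R$.

(iii) Let $w(u)=\int_0^u dy/\max\{1,y\}$. Since $u-q(u)=(1-\rho)\max\{1,u\}$, we have $w(u)-w(q(u))\ge1-\rho$. By \eqref{eq:ladder}, $q(P(x))\ge P(x-1)$. Summing over $x=0,\dots,K$ gives $1+\ln R=w(P(K))\ge(K+1)(1-\rho)$. \qed

\section{Proof of the Results in Section~\ref{sec:nonseq}}

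\subsection{Proof of Theorem~\ref{thm:calendar}}

For $r\in[1,R]$ and $t\in[0,1]$ let $\varphi_r(t)=\int_t^1P(s)\ind{P(s)\le r}\,ds$. By \eqref{eq:ladder}, $\int_0^tP=q(P(t))$. So if $P(t)\le r$, then $\varphi_r(t)=q(r)-q(P(t))=\rho r-q(P(t))$. In particular $\varphi_r(0)=\rho r$. Also, if $P(t)\le r$, then $r\ge\max\{1,P(t)\}$, and therefore
\begin{equation}\label{eq:phi}
r-\varphi_r(t)=(1-\rho)r+q(P(t))\ge P(t).
\end{equation}
Let $x$ solve \eqref{eq:lp}, let $y_j=\sum_{i,n}x_{ijn}\le b_j$, and define
\[
\Phi_k(\bfm)=\sum_j\frac{m_j}{b_j}\,y_j\,\varphi_{r_j}(k/N),\qquad k=0,\dots,N.
\]
Then $\Phi_0(\bfb)=\rho Z$ and $\Phi_N=0$.

Let $\bfm$ and $\bfm'$ be the capacities before and after the $k$th customer. Given $t$, the offer is $S_t=\{j:m_j>0,\ r_j\ge P(t)\}$. By stationarity and the first constraint of \eqref{eq:lp}, she books with probability
\[
\sum_{i:\,\Omega_i\cap S_t\ne\emptyset}\lambda_i\ \ge\ \frac1N\sum_{j\in S_t}y_j .
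\]
If she books $j$, then $t\le k/N$ and \eqref{eq:phi} give $r_j+\Phi_k(\bfm')-\Phi_k(\bfm)\ge r_j-\varphi_{r_j}(t)\ge P(t)$. Averaging over $t$,
\[
\E\bigl[\text{reward}+\Phi_k(\bfm')\mid\bfm\bigr]-\Phi_k(\bfm)
\ge\int_{(k-1)/N}^{k/N}P(t)\sum_{j\in S_t}y_j\,dt
\ge\Phi_{k-1}(\bfm)-\Phi_k(\bfm),
\]
where the last step uses $\ind{m_j>0}\ge m_j/b_j$. Summing over $k$ proves the theorem. \qed

\subsection{Proof of Corollary~\ref{cor:all}}

Apply Theorem~\ref{thm:calendar} and Corollary~\ref{cor:exact} with $K=R=1$, and note that $\psi(1)=e$. \qed

\section{Proof of the Results in Section~\ref{sec:seq}}

\subsection{Proof of Lemma~\ref{lem:game}}

(i) If $u<P(0)=1-\rho$, both sides are zero. Otherwise $u=P(x)$ for some $x\in[0,K]$. The largest point $y$ of $\xi+\mathbb Z$ with $y\le x$ is uniform on $(x-1,x]$. Almost surely $g(\bfp,u)=P(y)$, including when $y<0$. Now use \eqref{eq:ladder}.

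(ii) We first construct a continuous version. Let $\kappa(x)=1$ if $P(x)<1$, and $\kappa(x)=1/\rho$ otherwise. Differentiating \eqref{eq:ladder} gives, almost everywhere,
\begin{equation}\label{eq:Pprime}
P'(x)=\kappa(x)\bigl(P(x)-P(x-1)\bigr).
\end{equation}
The linear Volterra equation
\[
f_0(x)=\kappa(x)\Bigl(\ind{x+1>K}+\int_x^{\min\{x+1,K\}}f_0(y)\,dy\Bigr),\qquad 0\le x\le K,
\]
has a bounded nonnegative solution, by Picard iteration backwards from $K$. Take the measure with density $f_0$ on $[0,K)$ and a unit atom at $K$, normalize it, and let $X$ have the resulting law. Its density $f$ on $[0,K)$ satisfies
\begin{equation}\label{eq:density}
f(x)=\kappa(x)\Pr(x\le X<x+1).
\end{equation}
For $x\in[0,K]$ define
\[
\Lambda(x)=\E\bigl[(P(x)-P(X-1))^+\,\ind{X\ge x}\bigr].
\]
This function is Lipschitz, because $P$ is Lipschitz on $[0,K]$ and $f$ is bounded. We have $P(X-1)<P(x)$ exactly when $X<x+1$. So almost everywhere
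\[
\Lambda'(x)=P'(x)\Pr(x\le X<x+1)-f(x)\bigl(P(x)-P(x-1)\bigr)=0,
\]
by \eqref{eq:Pprime} and \eqref{eq:density}. Thus $\Lambda$ is a nonnegative constant.

Let $Y=P(X)$. Let $\bar g(\bfp,u)\ge g(\bfp,u)$ be the largest entry of $\bfp$ that is at most $u$, or zero if there is none. Deleting entries above $R$ and raising entries below $P(0)$ to $P(0)$ does not decrease $\bar g(\bfp,Y)$. So suppose that the entries are $P(x_k)$ for at most $K$ points $x_k\in[0,K]$. Then
\begin{equation}\label{eq:pointwise}
\bar g(\bfp,Y)\le P(X-1)+\sum_k(P(x_k)-P(X-1))^+\,\ind{X\ge x_k},
\end{equation}
and hence $\E\,\bar g(\bfp,Y)\le\E P(X-1)+K\Lambda$.

For the ladder, \eqref{eq:pointwise} is almost surely an equality. Indeed, either exactly one $x_k$ lies in $(X-1,X]$, or $X<1$, all $x_k$ exceed $X$, and both sides vanish. Since $g=\bar g$ for the ladder, part (i) gives $\E P(X-1)+K\Lambda=\E\,q(Y)$. Therefore
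\[
\E\,\bar g(\bfp,Y)\le\E\,q(Y)\qquad\text{for every list }\bfp .
\]

Finally, let $u_h=hR/H$ with $R/H\le\delta/2$, and let $Y'$ be $Y$ rounded up to this grid. Let $\bfp'$ have entries $(p_k-\delta/2)^+$. Then $g(\bfp,Y')\le\bar g(\bfp',Y)+\delta/2$ and $q(Y)\le q(Y')$. So the law of $Y'$ satisfies \eqref{eq:adversary} with $\delta/2$. Since $|g-q|\le2R$ on the grid, any positive rational distribution within $\ell_1$-distance $\delta/(4R)$ of that law satisfies \eqref{eq:adversary}. \qed

\subsection{Proof of Lemma~\ref{lem:transfer} and Theorem~\ref{thm:value}}

Fix $n$ and $\bfm$, and write $\Delta^j=\Delta^j_{n-1}(\bfm)$. Monotonicity of $F_{n-1}$ gives $u_j\le r_j\le R$, so $r_j\ge\max\{1,u_j\}$. Hence
\begin{equation}\label{eq:key}
\rho(r_j-\Delta^j)=u_j-(1-\rho)r_j\le q_\rho(u_j).
\end{equation}
Consider a type $i$ with $\Omega_i\cap\bar S(\bfm)\ne\emptyset$, and let $u^*$ be the highest score in this set. The list is independent of the type, and $g\ge0$. So the expected score that she books is at least
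\[
\E\,g(\bfp,u^*)\ge q_\rho(u^*)^+\ge\rho\max_{j\in\Omega_i\cap\bar S(\bfm)}(r_j-\Delta^j)^+,
\]
by \eqref{eq:key} and the monotonicity of $q_\rho$. If $\bfm'$ is the next state, the booked score equals the reward plus $\rho F_{n-1}(\bfm')-\rho F_{n-1}(\bfm)$. Averaging over types and using \eqref{eq:sub},
\[
\E\bigl[\text{reward}+\rho F_{n-1}(\bfm')\mid\bfm\bigr]\ge\rho F_n(\bfm).
\]
Summing over periods proves the lemma.

The function $V^f_n$ is nondecreasing in $\bfm$, since extra capacity can be ignored. By \eqref{eq:bellman} it is a lower value function. Theorem~\ref{thm:value} now follows from Lemma~\ref{lem:game}(i). \qed

\subsection{Proof of Theorem~\ref{thm:efficient}}

We use a standard estimate. If $D$ is a sum of independent Bernoulli variables with mean $\mu\le b$, and $b\ge1$, then
\begin{equation}\label{eq:overflow}
\E(D-b)^+\le\frac{\mu}{2\sqrt b}.
\end{equation}
Indeed, $2\E(D-b)^+=\E|D-b|-(b-\mu)\le\sqrt{\mu+(b-\mu)^2}-(b-\mu)$, and
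\[
\bigl(\mu/\sqrt b+b-\mu\bigr)^2-\mu-(b-\mu)^2=\mu(b-\mu)\bigl(2/\sqrt b-1/b\bigr)\ge0 .
\]

Let $x$ solve \eqref{eq:lp}. In case (ii), average it over periods so that it does not depend on $n$. In both cases
\[
\sum_i\sum_{j:\,\ell\in A_j}x_{ijn}\le\beta_{\ell n}\qquad\text{and}\qquad \E D_{\ell N}\le b_\ell .
\]
Define
\[
F_n(\bfm)=\sum_{t\le n}\sum_{i,j}r_jx_{ijt}-R\sum_\ell\E(D_{\ell n}-m_\ell)^+ .
\]
Then $F_0=0$ and $F_n$ is nondecreasing in $\bfm$. Put $z_\ell=\Pr(D_{\ell,n-1}\ge m_\ell)$. For available $j$ we have $\Delta^j_{n-1}(\bfm)=R\sum_{\ell\in A_j}z_\ell$, so \eqref{eq:score} agrees with \eqref{eq:paced}. Moreover,
\[
F_n(\bfm)-F_{n-1}(\bfm)=\sum_{i,j}r_jx_{ijn}-R\sum_\ell\beta_{\ell n}z_\ell
\le\sum_{i,j}x_{ijn}\Bigl(r_j-R\sum_{\ell\in A_j}z_\ell\Bigr).
\]
If $j$ is unavailable, some $\ell\in A_j$ has $m_\ell=0$ and $z_\ell=1$, so the terms for $j$ are nonpositive. Since $\sum_jx_{ijn}\le\lambda_{in}$, inequality \eqref{eq:sub} follows.

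By Lemmas~\ref{lem:game}(i) and~\ref{lem:transfer}, the policy earns at least $\rho F_N(\bfb)$. By \eqref{eq:overflow},
\[
F_N(\bfb)\ge Z-R\sum_\ell\frac{\E D_{\ell N}}{2\sqrt{b_\ell}}.
\]
In case (i), $\sum_\ell\E D_{\ell N}\le d\sum_{i,j,n}x_{ijn}\le dZ$. In case (ii), use $\E D_{\ell N}\le b_\ell$. \qed

\subsection{Proof of Theorem~\ref{thm:hard}}\label{app:hard}

\paragraph{The source problem.} A \emph{projection game} consists of a biregular bipartite graph on $\mathcal V\cup\mathcal W$, label sets $\Gamma$ for $\mathcal V$ and $\Sigma$ for $\mathcal W$, and a map $\pi_{wv}:\Sigma\to\Gamma$ for each edge. A labeling $\chi$ satisfies the edge $vw$ if $\pi_{wv}(\chi(w))=\chi(v)$.

We use two published results. First, for some $\gamma_0>0$ it is NP-hard to distinguish 3-colorable 5-regular graphs from 5-regular graphs in which every 3-coloring leaves at least a fraction $\gamma_0$ of the edges monochromatic \citep{FHKS}. Second, if a two-prover game has value at most $c<1$, then its $\nu$-fold parallel repetition has value at most $c_1^\nu$, where $c_1<1$ depends only on $c$ and the numbers of answers \citep{Raz}. The following consequence is essentially the game of \citet{FHKS}.

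\begin{lemma}\label{lem:pcp}
For each $\tau>0$ there are label sets $\Sigma,\Gamma$ for which it is NP-hard to distinguish the following projection games.\\
{\sc Yes:} some random labeling always satisfies every edge, and gives each $w\in\mathcal W$ a label that is uniform on $\Sigma$.\\
{\sc No:} every labeling satisfies at most a fraction $\tau$ of the edges.
\end{lemma}

\begin{proof}
Given a 5-regular graph, let $\mathcal W$ be the $\nu$-tuples of its edges and $\mathcal V$ the $\nu$-tuples of its vertices. Join $w$ to $v$ if each coordinate of $v$ is an endpoint of the same coordinate of $w$. A label of $w$ selects one of the six proper colorings of each of its edges. A label of $v$ colors each of its coordinates, and $\pi_{wv}$ is restriction.

If the graph has a proper coloring, apply an independent uniform permutation of the three colors in each coordinate. This gives the {\sc Yes} property. In the other case the game with $\nu=1$ has value at most $1-\gamma_0/2$, so a large constant $\nu$ gives the {\sc No} property.
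\end{proof}

After decreasing $\gamma_0$ if necessary, the graphs $K_{5,5}$ and $K_6$ show that both cases occur.

\paragraph{Parameters.} We may assume that $\varepsilon$ is rational. Take $(u_h,\mu_h)_{h\le H}$ from Lemma~\ref{lem:game}(ii) with $\delta=\varepsilon/2$, and set
\[
\eta=\frac{\varepsilon}{(4K+4)R},\qquad \tau=\frac{\eta^4}{4KH}.
\]
Take a game from Lemma~\ref{lem:pcp} with this $\tau$, and set
\[
M=\bigl\lceil 8|\Sigma|/\eta^3\bigr\rceil,\qquad C=M^{2H}.
\]
Choose an integer $b$ such that every $\mu_hb$ is an integer and is at least $\max\{b_0,\eta^{-2}\}$. All of these parameters are constants.

\paragraph{The instance.} The slot types are the tuples $(h,w,c,\sigma)$, with \emph{level} $h\le H$, vertex $w\in\mathcal W$, copy $c\le C$ and label $\sigma\in\Sigma$. Each has dedicated capacity $\mu_hb$ and reward $r_h=\max\{1,u_h\}$. The $|\Sigma|$ slot types that share $(h,w,c)$ form a \emph{block}. The horizon is $N=b|\mathcal W|C|\Sigma|$. Thus level $h$ has total capacity $\mu_hN$, and $T=N\sum_h\mu_hr_h\ge N$.

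A \emph{random level-$h$ block at $v$} is a block $(h,w,c)$ in which $w$ is a uniform neighbor of $v$ and $c$ is uniform. A customer is generated as follows. Independently draw a uniform $v\in\mathcal V$, a set $B\subseteq\Gamma$ that contains each label independently with probability $\eta$, and a level $h$ with probability $\mu_h$. She accepts:
\begin{itemize}
\item every slot type in one random level-$h$ block at $v$, called her \emph{own block};
\item for each $h'<h$, and in each of $M^{h-h'}$ random level-$h'$ blocks $(h',w,c)$ at $v$, the slot types whose label satisfies $\pi_{wv}(\sigma)\in B$.
\end{itemize}
Given $v$ and $h$, all blocks are drawn independently. She chooses uniformly among the acceptable slot types in an offer set. Only a constant number of blocks are drawn, so the customer types and their probabilities can be listed in polynomial time. The instance is basic.

\paragraph{Full information.} Assign each customer a uniform slot type in her own block, if it is available. By biregularity, the number of requests for slot type $j$ is binomial with mean $b_j$. By \eqref{eq:overflow}, $V^f\ge(1-\eta/2)T$. This proves (i).

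\paragraph{{\sc Yes} games.} In each period draw a fresh labeling $\chi$, and offer all available slot types of the form $(h,w,c,\chi(w))$. Suppose that $\chi(v)\notin B$. Every offered label in the customer's lower blocks projects to $\chi(v)$, so she accepts none of them. She therefore books the slot type $j$ that $\chi$ selects in her own block, if it is available. Call this event a request for $j$.

Given $\chi$, $v$ and the own block, the event $\chi(v)\notin B$ has probability $1-\eta$. Each $\chi(w)$ is uniform. So the number $D_j$ of requests for $j$ is binomial with mean $(1-\eta)b_j$. At least $\min\{D_j,b_j\}$ slots of type $j$ are booked, and \eqref{eq:overflow} gives
\[
V^1\ge(1-\eta)(1-\eta/2)T\ge(1-\varepsilon)T .
\]

\paragraph{{\sc No} games.} Give each slot type on level $h$ the score $u_h$. We claim that for every fixed offer $S_1,\dots,S_K$,
\begin{equation}\label{eq:claim}
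\E[\text{booked score}]\le\sum_h\mu_hq(u_h)+\varepsilon .
\end{equation}
The claim finishes the proof. Split the reward of each booking as $u_h+(r_h-u_h)$. The second part is nonnegative, and is collected at most $\mu_hN$ times on level $h$. Since $r_h-u_h+q(u_h)=\rho r_h$, applying \eqref{eq:claim} in each period, conditionally on the offer made, gives
\[
V^K\le N\sum_h\mu_h\bigl(r_h-u_h+q(u_h)\bigr)+\varepsilon N\le(\rho+\varepsilon)T .
\]
We prove \eqref{eq:claim} in three steps.

\emph{Step 1: labels cannot hide an offer from higher levels.} Let $\alpha_{kh}(v)$ be the probability that a random level-$h$ block at $v$ meets $S_k$. Let $\gamma_{kh}(v,B)$ be the probability that it contains a member of $S_k$ whose label projects into $B$. Call $(v,B)$ \emph{good} if
\[
\alpha_{kh}(v)\ge\eta\quad\Longrightarrow\quad\gamma_{kh}(v,B)\ge\eta^2/2\qquad\text{for all }k,h.
\]
We show that $(v,B)$ is good with probability at least $1-\eta$.

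Fix $k$ and $h$. In each level-$h$ block that meets $S_k$, designate one member of $S_k$. For $a\in\Gamma$, let $s_a(v)$ be the probability that a random level-$h$ block at $v$ has a designated label that projects to $a$. Label each $v$ by a maximizer of $s_a(v)$. Draw a uniform copy $c$, and label each $w$ by the designated label of $(h,w,c)$, or arbitrarily if there is none. In expectation this labeling satisfies a fraction at least $\E_v\max_as_a(v)$ of the edges. Hence $\E_v\max_as_a(v)\le\tau$.

Now $\gamma_{kh}(v,B)\ge\sum_{a\in B}s_a(v)$. Given $v$, this sum has mean $\eta\alpha_{kh}(v)$ and variance at most $\eta\max_as_a(v)$. If $\alpha_{kh}(v)\ge\eta$, Chebyshev's inequality shows that the sum is below $\eta^2/2$ with probability at most $4\max_as_a(v)/\eta^3$. Averaging over $v$ and summing over $k$ and $h$ gives a failure probability of at most $4KH\tau/\eta^3=\eta$.

\emph{Step 2: each set acts as one price.} Fix a good pair $(v,B)$ and drop it from the notation. Let
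\[
e_{kh}=\sum_{h'<h}M^{h-h'}\gamma_{kh'} .
\]
This is the expected number of lower blocks in which a level-$h$ customer finds an acceptable member of $S_k$. Let $h_k$ be the least $h$ such that $\alpha_{kh}\ge\eta$ or $e_{kh}\ge\eta$, with $h_k=\infty$ if there is none. Note that $h_k$ does not depend on the customer's level.

Consider a customer of level $h$. She draws at most $2M^{H-1}$ blocks, so they are all distinct except with probability at most $2M^{2H-2}/C\le\eta$. For each $k$, draw in advance the choice she would make if she reached $S_k$.

If $h<h_k$, then $S_k$ contains an acceptable slot type with probability at most $\alpha_{kh}+e_{kh}<2\eta$.

If $h>h_k$, let $Q$ count her drawn blocks of level at most $h_k$ that contain an acceptable member of $S_k$. This is a sum of independent indicators. By the definition of $h_k$ and goodness,
\[
\E Q=M^{h-h_k}(e_{kh_k}+\gamma_{kh_k})\ge M^{h-h_k}\eta^2/2 .
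\]
By Chebyshev's inequality, $Q\ge M^{h-h_k}\eta^2/4$ except with probability at most $4/\E Q\le8/(\eta^2M)\le\eta$. On the levels above $h_k$ she accepts at most
\[
|\Sigma|\sum_{h'=h_k+1}^hM^{h-h'}\le2|\Sigma|M^{h-h_k-1}
\]
slot types in total. Suppose that her blocks are distinct and the bound on $Q$ holds. Then $S_k$ contains at least $Q$ acceptable slot types, so her uniform choice lies above level $h_k$ with probability at most $8|\Sigma|/(\eta^2M)\le\eta$.

By a union bound, the following holds for all $k$ except with probability at most $(2K+1)\eta$. If $h<h_k$, she would reject $S_k$. If $h>h_k$, she would book from $S_k$ at a level no higher than $h_k$.

\emph{Step 3: the pricing bound.} Define the list $p_k=u_{h_k}$, with $u_\infty=\infty$, and assume the event just described. If no $k$ has $h_k\le h$, she books nothing. Otherwise let $k$ be the first such index. She books nothing before $S_k$. If $h>h_k$, she books from $S_k$ with score at most $p_k$. If $h=h_k$, every slot she accepts has score at most $u_h=p_k$. In all cases her score is at most $g(\bfp,u_h)$.

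The list depends only on $(v,B)$, which is independent of $h$, and scores are at most $R$. So \eqref{eq:adversary} and Steps 1 and 2 give
\[
\E[\text{booked score}]\le\sum_h\mu_hq(u_h)+\delta+(2K+2)\eta R=\sum_h\mu_hq(u_h)+\varepsilon .
\]
This proves \eqref{eq:claim} and the theorem. \qed

\subsection{Proof of Corollary~\ref{cor:exact}}

Theorem~\ref{thm:value} gives the lower bound on the infimum. The {\sc No} instances have $V^K/V^f\le(\rho+\varepsilon)/(1-\varepsilon)$, which gives the upper bound. Since $V^K\ge V^1$, an approximation of $V^K$ within a constant factor greater than $\rho$ separates the two cases of Theorem~\ref{thm:hard} once $\varepsilon$ is small. An efficient policy with such a guarantee separates them with bounded error: its total reward lies in $[0,T]$, so a constant number of simulations estimates its mean to within $\varepsilon T$. If $R$ is irrational, use a slightly smaller rational value; $\rho(K,\cdot)$ is continuous, being the inverse of the continuous, strictly monotone map $\rho\mapsto P(K)$. \qed

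\subsection{Proof of Theorem~\ref{thm:renege}}

A customer whose highest acceptable score is $u$ now books an expected score of at least $g_\theta(\bfp,u)$. The proof of Lemma~\ref{lem:transfer} therefore holds with $g_\theta$ in place of $g$. This gives Theorems~\ref{thm:value} and~\ref{thm:efficient} for each $\rho<\rho_\theta$, and Theorem~\ref{thm:value} for $\rho_\theta$ by taking the supremum.

In Section~\ref{app:hard}, the full-information and {\sc Yes} arguments use one set and are unchanged. In Step 3 the customer can book only if she is willing to view $k$ sets, so the bound on her expected score becomes $g_\theta(\bfp,u_h)$. The lists there have entries in $\{u_1,\dots,u_H,\infty\}$. It remains to prove \eqref{eq:adversary} for such lists, with $g_\theta$ and $q_{\rho_\theta}$ in place of $g$ and $q$.

Since $g_\theta\le g$, Lemma~\ref{lem:game}(ii) implies $\rho_\theta\le\rho(K,R)<1$. Choose $\zeta>0$ with $2\zeta R\le\delta$ and $\rho_\theta+2\zeta<1$. Let $u_h=hR/H$ with $R/H\le\zeta$. Suppose that some random list on this grid satisfied
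\[
\E\,g_\theta(\bfp,u_h)\ge q_{\rho_\theta+2\zeta}(u_h)\qquad\text{for every }h.
\]
For $u\in[u_h,u_{h+1})$ we have $g_\theta(\bfp,u)=g_\theta(\bfp,u_h)$ and
\[
q_{\rho_\theta+\zeta}(u)\le q_{\rho_\theta+\zeta}(u_h)+\zeta\le q_{\rho_\theta+2\zeta}(u_h).
\]
For $u<u_1$ we have $q_{\rho_\theta+\zeta}(u)<0$. The list would thus meet the defining condition with $\rho_\theta+\zeta$, contradicting the definition of $\rho_\theta$.

By the minimax theorem for finite games, some distribution $\mu$ on the grid therefore satisfies
\[
\sum_h\mu_h\,g_\theta(\bfp,u_h)<\sum_h\mu_h\,q_{\rho_\theta+2\zeta}(u_h)\le\sum_h\mu_h\,q_{\rho_\theta}(u_h)+\delta
\]
for each of the finitely many lists on the grid. The first inequality is strict, so $\mu$ can be taken positive and rational. \qed

\end{document}
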